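\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MA}{\operatorname{MA}}

\title[A reverse Brunn--Minkowski inequality]{A reverse Brunn--Minkowski inequality\\ for the Monge--Amp\`ere eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and let $\lambda(K)$ be the Monge--Amp\`ere eigenvalue of a convex body $K\subset\R^n$.
We prove that $\lambda^{-1/2}$ is subadditive under the addition of parallel chords, and we determine the cases of equality.
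Hence $\lambda^{-1/2}$ is convex along every shadow system, and ellipsoids are the only local maximizers of $\lambda$ at fixed volume.
Le's conjecture that simplices are minimizers follows for bodies of revolution in every dimension, and in $\R^3$ for prismatoids and for polytopes with at most seven vertices.
The full conjecture is not settled here. In $\R^3$ we reduce it to polytopes with at least two more vertices than facets.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and let $K\subset\R^n$ be a convex body, that is, a compact convex set with nonempty interior.
Its Monge--Amp\`ere eigenvalue is the unique number $\lambda=\lambda(K)>0$ for which
\begin{equation}\label{eq:eig}
\begin{split}
 \det D^2u&=\lambda(-u)^n\quad\text{in }\inte K,\\
 u&=0\qquad\qquad\text{on }\partial K
\end{split}
\end{equation}
has a nonzero convex solution.
The product
\[
 J(K):=\lambda(K)\,|K|^2
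\]
is affine invariant, so it is natural to ask for its extremal bodies.

The eigenvalue was introduced by Lions \cite{Lions} and characterized variationally by Tso \cite{Tso} for smooth uniformly convex bodies.
Le \cite{Le} extended both results to all convex bodies.
Salani \cite{Salani} proved that $\lambda^{-1/(2n)}$ is concave under Minkowski addition, and Brandolini, Nitsch and Trombetti \cite{BNT} proved that ellipsoids maximize $J$; see \cite{Le} for the nonsmooth versions.
Le also showed that $J$ has a minimizer, and conjectured \cite[Conjecture~1.5(i)]{Le} that
\begin{equation}\label{eq:conj}
 J(K)\ge J(\Delta_n),\qquad \Delta_n\text{ an $n$-simplex}.
\end{equation}

Gu \cite{Gu} recently proved \eqref{eq:conj} for $n=2$.
He showed that $\lambda$ is concave when the vertical chords of a polygon slide at constant speeds, by sliding the eigenfunction along with them.
His estimate rests on the fact that the planar energy is quadratic in the partial Legendre transform, and this is no longer so for $n\ge3$.
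For the related Mahler problem, the corresponding tool is available in all dimensions: by theorems of Campi--Gronchi \cite{CG} and Meyer--Reisner \cite{MR06}, the reciprocal of the polar volume is convex along shadow systems.
We prove the analogue of this theorem for the eigenvalue.

Write $x=(x',x_n)$. A convex body whose projection to $\R^{n-1}$ is $D$ has the form
\[
 K[f,g]:=\{x:\ x'\in D,\ -g(x')\le x_n\le f(x')\},
\]
where $f,g$ are bounded, upper semicontinuous and concave on $D$. We call such functions \emph{profiles}.
The \emph{fibre sum} of two bodies with the same projection (see \cite{McMullen}) is
\[
 K[f_0,g_0]\boxplus K[f_1,g_1]:=K[f_0+f_1,g_0+g_1].
\]
Volume is additive under $\boxplus$.

\begin{theorem}\label{thm:main}
Let $K_0,K_1\subset\R^n$ be convex bodies with the same projection to $\R^{n-1}$. Then
\begin{equation}\label{eq:main}
 \lambda(K_0\boxplus K_1)^{-1/2}\le\lambda(K_0)^{-1/2}+\lambda(K_1)^{-1/2}.
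\end{equation}
Equality holds if and only if $K_1$ is the image of $K_0$ under a map
\begin{equation}\label{eq:shear}
 (x',x_n)\mapsto(x',\,ax_n+\ell(x')),\qquad a>0,\quad \ell\text{ affine}.
\end{equation}
\end{theorem}

By rotation invariance, the chords may have any direction $\theta$.
A \emph{shadow system} \cite{RS} is a family $K_\tau=\overline{\operatorname{conv}}\{x+\tau\alpha(x)\theta:x\in Q\}$, where the set $Q\subset\R^n$ and the function $\alpha:Q\to\R$ are bounded.

\begin{theorem}\label{thm:shadow}
In every dimension $n\ge2$ the following hold.
\begin{itemize}
\item[(i)] If $K_\tau$ is a shadow system of convex bodies, then $\tau\mapsto\lambda(K_\tau)^{-1/2}$ is convex.
\item[(ii)] Steiner symmetrization in a direction $\theta$ strictly increases $\lambda$, unless the midpoints of the chords parallel to $\theta$ lie in a hyperplane, in which case it preserves $\lambda$.
\item[(iii)] Every local maximizer of $J$ in the Hausdorff metric is an ellipsoid.
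\end{itemize}
\end{theorem}

Our main application is to Le's conjecture.
By a \emph{prismatoid} we mean a convex body in $\R^3$ which is the convex hull of two compact convex sets lying in parallel planes. These sets need not be polygons.

\begin{theorem}\label{thm:cases}
Inequality \eqref{eq:conj} holds for
\begin{itemize}
\item[(i)] all convex bodies of revolution in $\R^n$;
\item[(ii)] all polytopes in $\R^3$ with at most seven vertices, and all prismatoids;
\item[(iii)] $K+Z$, whenever $K\subset\R^3$ satisfies \eqref{eq:conj} and $Z$ is a zonoid.
\end{itemize}
Among the polytopes in \textup{(ii)}, only tetrahedra give equality.
\end{theorem}

\begin{theorem}\label{thm:reduce}
Let $P\subset\R^3$ be a polytope with $V$ vertices and $F$ facets, the facets having $d_1\ge d_2\ge\dots\ge d_F$ vertices.
Suppose that $P$ is a local minimizer of $J$ among polytopes with at most $V$ vertices.
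Then $P$ is a tetrahedron, or
\[
 V-F\ge d_1+d_2-6\ge2.
\]
Consequently, \eqref{eq:conj} holds in $\R^3$ if it holds for all polytopes with $V\ge F+2$.
\end{theorem}

These results fall short of the full conjecture, which remains open for every $n\ge3$.
The vertex count behind Theorem~\ref{thm:reduce} is the one used by Chen, Li, Xi and Xu \cite{CLXX} for the three-dimensional Mahler conjecture.
They treat polytopes with many vertices by passing to the polar body, and we know no such duality for $J$.
The first polytopes that our argument does not reach are the combinatorial cubes.

The proof of Theorem~\ref{thm:main} starts from Zhou's formula \cite[Lemma~2.2]{Zhou} for the Monge--Amp\`ere energy as an integral of the Legendre transform.
We view the graph of the eigenfunction from the direction $e_n$ and split it into its upper and lower sides.
After a projective change of the dual variable, each side gives the Kantorovich dual of a transport problem in which $K$ enters only through one profile.
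The value of this problem is convex in the profile.
To see this, we average the two optimal maps over their common source, as for the generalized geodesics of \cite[Section~9.2]{AGS}, and use Minkowski's determinant inequality in the manner of McCann \cite{McCann}.
The equality case of the determinant inequality gives the rigidity.

Section~\ref{S2} derives the splitting of the energy.
Section~\ref{S3} studies the transport problem, and Section~\ref{S4} contains the proofs of the four theorems.

\section{The energy along vertical chords}\label{S2}

We write $h_S$ for the support function of a bounded set $S$, with $h_\emptyset=-\infty$.
For a convex function $v\in C(K)$ vanishing on $\partial K$, let $\MA[v]$ be its Alexandrov measure and put
\[
 \mathcal E(v):=\int_{\inte K}(-v)\,d\MA[v],\qquad v^*(y):=\max_{x\in K}\bigl(x\cdot y-v(x)\bigr).
\]
We use three known facts.
\begin{itemize}
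\item[(a)] \cite[Theorem~1.1]{Le} Problem \eqref{eq:eig} has a nonzero convex solution $u\in C(K)\cap C^\infty(\inte K)$. For every $v$ as above, $\lambda(K)\int_K|v|^{n+1}\le\mathcal E(v)$, with equality for $v=u$.
\item[(b)] \cite[Proposition~5.8]{Le} The function $\lambda$ is continuous on convex bodies, and $\lambda(AK+b)=|\det A|^{-2}\lambda(K)$ for invertible $A$.
\item[(c)] \cite[Lemma~2.2]{Zhou} For every $v$ as above, $\mathcal E(v)=(n+1)\int_{\R^n}(v^*-h_K)\,dy$ in $[0,+\infty]$.
\end{itemize}

\subsection{Sets as test objects}

It is convenient to test the eigenvalue with sets instead of functions.

\begin{lemma}\label{lem:set}
For every bounded Borel set $S\subset K\times[0,\infty)$,
\begin{equation}\label{eq:set}
 \lambda(K)\int_S s^n\,dx\,ds\le\int_{\R^n}\bigl(h_S(y,1)-h_K(y)\bigr)_+\,dy.
\end{equation}
Equality holds for $S=\{(x,s):x\in\inte K,\ 0<s<-u(x)\}$, where $u$ is an eigenfunction.
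\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite.
Let $B$ be the closed convex hull of $S\cup(K\times\{0\})$, and set $v(x):=-\max\{s:(x,s)\in B\}$.
Then $v$ is convex, lower semicontinuous and nonpositive on $K$, and
\[
 v^*(y)-h_K(y)=\bigl(h_S(y,1)-h_K(y)\bigr)_+.
\]
Let $x\in\partial K$ have outer normal $e$. For $r\ge0$ and $\xi\in\R^n$,
\[
 (v^*-h_K)(re+\xi)\ge -v(x)-|\xi|\diam K.
\]
If $v(x)<0$, this contradicts the integrability of $v^*-h_K$.
So $v=0$ on $\partial K$, and lower semicontinuity together with $v\le0$ gives $v\in C(K)$.
Since $(n+1)\int_S s^n\le\int_K|v|^{n+1}$, both assertions follow from (a) and (c).
\end{proof}

In particular, $K\subset K'$ implies $\lambda(K')\le\lambda(K)$.

\subsection{The upper and lower sides}

Fix a convex body $D\subset\R^{n-1}$ and a bounded open convex set
\[
 U=\{p=(x',s):\ x'\in\inte D,\ 0<s<m(x')\},
\]
where $m$ is positive and concave on $\inte D$.
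The dual variable is $z=(\eta,\sigma)\in\R^{n-1}\times\R$. On $U$ and on $\HH:=\{\sigma>0\}$ we use the measures
\[
 d\mu:=s^n\,dp,\qquad d\nu:=\sigma^{-n-2}\,dz.
\]
For a profile $f$ and a function $X:U\to\R$, put
\[
 f^\sharp(\eta):=\max_{x'\in D}\bigl(x'\cdot\eta+f(x')\bigr),\qquad
 X^\sharp(z):=\sup_{p\in U}\bigl(p\cdot z+X(p)\bigr),
\]
and
\[
 A_f(X):=\int_{\HH}\bigl(X^\sharp(z)-f^\sharp(\eta)\bigr)_+\,d\nu(z).
\]

\begin{lemma}\label{lem:split}
Let $K=K[f,g]$, and let $X^\pm$ be concave on $U$ with $X^+(x',s)\le f(x')$ and $X^-(x',s)\le g(x')$. Then
\begin{equation}\label{eq:split}
 \lambda(K)\int_U(X^++X^-)_+\,d\mu\le A_f(X^+)+A_g(X^-).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:set} to
\begin{equation}\label{eq:S}
 S=\{(x',x_n,s):\ (x',s)\in U,\ -X^-(x',s)<x_n<X^+(x',s)\}.
\end{equation}
The left-hand sides of \eqref{eq:set} and \eqref{eq:split} agree.
For $y_n>0$, set $\eta=y'/y_n$ and $\sigma=1/y_n$. Then $dy=\sigma^{-n-1}dz$ and
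\begin{equation}\label{eq:proj}
 h_K(y)=\sigma^{-1}f^\sharp(\eta),\qquad h_S(y,1)\le\sigma^{-1}(X^+)^\sharp(\eta,\sigma).
\end{equation}
Thus the half-space $\{y_n>0\}$ contributes at most $A_f(X^+)$ to the right-hand side of \eqref{eq:set}.
After reflection, $\{y_n<0\}$ contributes at most $A_g(X^-)$.
\end{proof}

The eigenfunction gives equality in \eqref{eq:split} for a suitable $U$.

\begin{lemma}\label{lem:data}
For every convex body $K=K[f,g]$ there are a set $U$ as above and bounded concave functions $X^\pm\in C^\infty(U)$ with the following properties.
\begin{itemize}
\item[(i)] $X^++X^->0$ on $U$, and equality holds in \eqref{eq:split}.
\item[(ii)] For $x'\in\inte D$, we have $X^+(x',s)\uparrow f(x')$ and $X^-(x',s)\uparrow g(x')$ as $s\downarrow0$, while $(X^++X^-)(x',s)\to0$ as $s\uparrow m(x')$.
\item[(iii)] The set $U$ satisfies
\begin{equation}\label{eq:U}
 \int_{\HH}\bigl(h_U(z)-h_D(\eta)-1\bigr)_+\,d\nu<\infty.
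\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction and put $m(x'):=-\min_{x_n}u(x',x_n)$.
For $(x',s)\in U$, define $X^\pm$ by
\[
 \{x_n:-u(x',x_n)>s\}=\bigl(-X^-(x',s),X^+(x',s)\bigr).
\]
These functions are concave because $u$ is convex.
At the two endpoints $\partial_nu\ne0$, so they are smooth.
The set \eqref{eq:S} is the extremal set of Lemma~\ref{lem:set}, and $X^++X^->0$ makes \eqref{eq:proj} an equality. This proves (i).
In $\inte K$ we have $u<0$ and, by \eqref{eq:eig}, $D^2u>0$. This gives (ii).

For (iii), let $d(y'):=(u^*-h_K)(y',0)$. Then $h_U(z)-h_D(\eta)=\sigma d(\eta/\sigma)$, so the integral in \eqref{eq:U} equals
\[
 \int_{\R^{n-1}}\int_0^\infty\bigl(\sigma d(y')-1\bigr)_+\sigma^{-3}\,d\sigma\,dy'=\frac12\int_{\R^{n-1}}d(y')^2\,dy'.
\]
The function $u^*-h_K$ is nonnegative and Lipschitz with constant $\diam K$.
Hence $d(y')^2\le\diam K\int_\R(u^*-h_K)(y',y_n)\,dy_n$, which is integrable in $y'$ by (c).
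\end{proof}

\section{Convexity and rigidity}\label{S3}

Throughout this section, $U$ is fixed and satisfies \eqref{eq:U}.
For a profile $f$, let $\mathcal X_f$ be the set of concave $X\in L^1(\mu)$ on $U$ with $A_f(X)<\infty$, and define
\[
 G_f(X):=\int_U X\,d\mu-A_f(X),\qquad W(f):=\sup_{X\in\mathcal X_f}G_f(X).
\]

\begin{proposition}\label{prop:convex}
The supremum $W(f)$ is finite and attained for every profile $f$.
If $0<t<1$ and $f=(1-t)f_0+tf_1$, then
\begin{equation}\label{eq:convex}
 W(f)\le(1-t)W(f_0)+tW(f_1).
\end{equation}
Suppose that equality holds, and that $G_f$ has a maximizer $X\in C^2(U)$ with $X(x',s)\to f(x')$ as $s\downarrow0$ for every $x'\in\inte D$.
Let $X_i$ be any maximizer of $G_{f_i}$. Then there is an affine function $\ell$ on $\R^{n-1}$ such that
\[
 X=(1-t)X_0+tX_1,\qquad (X_0-X_1)(x',s)=(f_0-f_1)(x')=\ell(x')\quad\text{on }U.
\]
\end{proposition}

We shall use the change of variables for gradients of convex functions in the following form; see \cite[Section~4]{McCann}.
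Hessians are understood in the almost everywhere sense of Alexandrov.

\begin{lemma}[McCann]\label{lem:mccann}
Let $\psi$ be convex on $U$.
\begin{itemize}
\item[(i)] For every Borel function $\Theta\ge0$, we have $\int_U\Theta(\nabla\psi)\det D^2\psi\,dp\le\int_{\R^n}\Theta\,dz$.
\item[(ii)] If $\nabla\psi$ pushes a finite measure $\rho_0\,dp$ forward to $\rho_1\,dz$, then $\rho_0=\rho_1(\nabla\psi)\det D^2\psi$ almost everywhere on $\{\rho_0>0\}$.
\end{itemize}
\end{lemma}

Finite energy forces $X$ to lie below the profile.

\begin{lemma}\label{lem:below}
If $A_f(X)<\infty$, then $X(x',s)<f(x')$ on $U$.
\end{lemma}

\begin{proof}
Suppose that $X(x',s)\ge f(x')$ at some point of $U$.
Since $x'\in\inte D$, there is $\eta_0$ with $f^\sharp(\eta_0)=x'\cdot\eta_0+f(x')$. Then
\[
 X^\sharp(z)-f^\sharp(\eta)\ge\sigma s-|\eta-\eta_0|\diam D.
\]
This is at least $\sigma s/2$ on a cone $\{|\eta-\eta_0|\le c\sigma\}$ with $c>0$.
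Hence $A_f(X)\ge c'\int_0^1\sigma^{-2}d\sigma=\infty$.
\end{proof}

Introduce the cost
\[
 c_f(p,z):=f^\sharp(\eta)-p\cdot z.
\]
The next lemma identifies a maximizer as a transport potential.
Its Euler--Lagrange equation is derived by Gangbo's perturbation argument \cite{Gangbo}, with some care because $\nu$ is infinite.

\begin{lemma}\label{lem:max}
The functional $G_f$ has a maximizer in $\mathcal X_f$.
For every maximizer $X$, the map $T=(\eta,\sigma):=-\nabla X$ satisfies, almost everywhere in $U$,
\begin{equation}\label{eq:EL}
 \sigma>0,\qquad \det(-D^2X)=s^n\sigma^{n+2},\qquad X(p)>c_f(p,T(p)).
\end{equation}
Moreover, $c_f(\cdot,T)\in L^1(\mu)$ and
\begin{equation}\label{eq:value}
 W(f)=\int_U c_f(p,T(p))\,d\mu(p).
\end{equation}
\end{lemma}

\begin{proof}
Since $f^\sharp\ge h_D+\inf f$, condition \eqref{eq:U} shows that the constant $\inf f-1$ belongs to $\mathcal X_f$.
By Lemma~\ref{lem:below}, all members of $\mathcal X_f$ are bounded above by $\sup f$. Hence $W(f)$ is finite.
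A maximizing sequence $X_k$ is bounded in $L^1(\mu)$, because $\int X_k\,d\mu\ge G_f(X_k)$.
By concavity, a subsequence converges locally uniformly to a concave function $X$.
We have $X^\sharp\le\liminf X_k^\sharp$, and Fatou's lemma, applied to both terms of $G_f$, shows that $X$ is a maximizer.

Now let $X$ be any maximizer. Then $X^\sharp$ is convex and Lipschitz. Set
\[
 \Sigma:=\{z\in\HH:X^\sharp(z)>f^\sharp(\eta)\}.
\]
Fix $\zeta\in C_c(U)$, extended by zero, and put $Y_\tau:=X+\tau\zeta$.
We differentiate $A_f(Y_\tau)$ at $\tau=0$.

By Lemma~\ref{lem:below}, there is $\delta>0$ with $X(x',s)\le f(x')-2\delta$ on $\supp\zeta$.
Let $|\tau|\,\|\zeta\|_\infty\le\delta$.
The functions $(Y_\tau^\sharp-f^\sharp)_+$ and $(X^\sharp-f^\sharp)_+$ differ by at most $|\tau|\,\|\zeta\|_\infty$.
They can differ at $z$ only if some $(x',s)\in\supp\zeta$ satisfies
\[
 \sigma s\ge\delta+\bigl[f^\sharp(\eta)-x'\cdot\eta-f(x')\bigr].
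\]
The bracket is nonnegative. It is also at least $c|\eta|-C$, since $x'$ stays in a compact subset of $\inte D$.
So such $z$ lie in a fixed set $\{\sigma\ge c'(1+|\eta|)\}$, which has finite $\nu$-measure.

If $X^\sharp$ is differentiable at $z$, every maximizing sequence in the definition of $X^\sharp(z)$ converges to $\nabla X^\sharp(z)$. Therefore
\[
 Y_\tau^\sharp(z)=X^\sharp(z)+\tau\zeta(\nabla X^\sharp(z))+o(\tau).
\]
At almost every point of $\{X^\sharp=f^\sharp\}$ we have $\partial_\sigma X^\sharp=0$, so that $\nabla X^\sharp\notin U$ and $\zeta(\nabla X^\sharp)=0$.
Dominated convergence gives
\[
 \frac{d}{d\tau}\Big|_{\tau=0}A_f(Y_\tau)=\int_\Sigma\zeta(\nabla X^\sharp)\,d\nu.
\]
The least concave majorant of $Y_\tau$ lies between $Y_\tau$ and $X+\delta$ and has the same transform as $Y_\tau$.
Hence $G_f(Y_\tau)\le G_f(X)$ for small $\tau$ of either sign, and
\begin{equation}\label{eq:push}
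 \int_U\zeta\,d\mu=\int_\Sigma\zeta(\nabla X^\sharp)\,d\nu\qquad\text{for all }\zeta\in C_c(U).
\end{equation}
In particular, $\nu(\Sigma\cap\{\nabla X^\sharp\in U\})=\mu(U)$.
On the other hand, comparison with $X-\tau$ for $\tau>0$ gives
\[
 \tau\,\nu\{z\in\HH:X^\sharp-f^\sharp>\tau\}\le A_f(X)-A_f(X-\tau)\le\tau\mu(U).
\]
Thus $\nu(\Sigma)\le\mu(U)$, and $\nabla X^\sharp$ pushes $\nu|_\Sigma$ forward to $\mu$.

If $p=\nabla X^\sharp(z)\in U$, then $p$ attains the supremum defining $X^\sharp(z)$. So $z=T(p)$ whenever $X$ is differentiable at $p$.
As $\mu$ is absolutely continuous, it follows that $T$ pushes $\mu$ forward to $\nu|_\Sigma$.
Finally, concavity gives
\[
 X^\sharp(T(p))-f^\sharp(\eta(p))=X(p)-c_f(p,T(p)).
\]
The left-hand side is positive almost everywhere, and its $\mu$-integral is $A_f(X)$.
This and Lemma~\ref{lem:mccann}(ii) prove \eqref{eq:EL} and \eqref{eq:value}.
\end{proof}

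\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Existence is contained in Lemma~\ref{lem:max}.
Put $t_0=1-t$ and $t_1=t$. Let $X_i$ maximize $G_{f_i}$, and write $T_i=(\eta_i,\sigma_i)=-\nabla X_i$. Set
\[
 \bar X:=t_0X_0+t_1X_1,\qquad \bar T=(\bar\eta,\bar\sigma):=-\nabla\bar X.
\]
Minkowski's determinant inequality, \eqref{eq:EL} and the convexity of $\sigma^{(n+2)/n}$ give, almost everywhere,
\begin{equation}\label{eq:det}
 \det(-D^2\bar X)^{1/n}\ge\sum_it_i\det(-D^2X_i)^{1/n}
 =s\sum_it_i\sigma_i^{(n+2)/n}\ge s\,\bar\sigma^{(n+2)/n}.
\end{equation}
Hence $j:=s^{-n}\bar\sigma^{-n-2}\det(-D^2\bar X)\ge1$.
Directly from the definition, $f^\sharp(\bar\eta)\le\sum_it_if_i^\sharp(\eta_i)$, so that
\begin{equation}\label{eq:cost}
 c_f(p,\bar T)\le\sum_it_ic_{f_i}(p,T_i).
\end{equation}

Take any $X\in\mathcal X_f$, and put $e(p):=X^\sharp(\bar T(p))-f^\sharp(\bar\eta(p))$.
By the definition of $X^\sharp$,
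\begin{equation}\label{eq:fenchel}
 e(p)\ge X(p)-c_f(p,\bar T(p)).
\end{equation}
Apply Lemma~\ref{lem:mccann}(i) with $\psi=-\bar X$ and $\Theta=(X^\sharp-f^\sharp)_+\sigma^{-n-2}\mathbf 1_{\HH}$.
Together with \eqref{eq:cost} and \eqref{eq:fenchel}, this yields
\begin{equation}\label{eq:chain}
 A_f(X)\ge\int_Ue_+\,j\,d\mu\ge\int_Ue_+\,d\mu
 \ge\int_U\Bigl(X-\sum_it_ic_{f_i}(p,T_i)\Bigr)d\mu.
\end{equation}
By \eqref{eq:value}, this says that $G_f(X)\le\sum_it_iW(f_i)$, which proves \eqref{eq:convex}.

Suppose now that equality holds in \eqref{eq:convex}, and let $X$ be the maximizer in the statement.
Then \eqref{eq:chain} is a chain of equalities, so \eqref{eq:cost} and \eqref{eq:fenchel} are equalities almost everywhere.
Equality in \eqref{eq:fenchel} means that $\bar T=-\nabla X$. Hence $\bar X=X+C$ for a constant $C$.
Since $\bar X<f$ by Lemma~\ref{lem:below}, letting $s\downarrow0$ gives $C\le0$.
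By \eqref{eq:EL},
\begin{equation}\label{eq:epos}
 e=-C+\sum_it_i\bigl(X_i-c_{f_i}(p,T_i)\bigr)>-C\ge0\qquad\text{almost everywhere}.
\end{equation}
On the other hand, $e=X-c_f(p,-\nabla X)$ is continuous. Since $X\le f$ and $X$ is concave, for small $s$ we have
\[
 e(x',s)\le-s\,\partial_sX(x',s)\le X(x',s)-X(x',2s),
\]
which tends to zero as $s\downarrow0$. Comparison with \eqref{eq:epos} shows that $C=0$.

Since $e>0$ almost everywhere, equality in \eqref{eq:chain} forces $j=1$, so equality holds throughout \eqref{eq:det}.
Strict convexity gives $\sigma_0=\sigma_1$.
The positive definite matrices $-D^2X_0$ and $-D^2X_1$ are then proportional and have the same determinant, so they are equal almost everywhere.
The distributional Hessians of $-X_0$ and $-X_1$ are positive semidefinite measures whose weighted sum is the continuous function $-D^2X$. They therefore have no singular part.
Thus $X_0-X_1$ is affine. Its $s$-derivative is $\sigma_1-\sigma_0=0$, so $X_0-X_1=\ell(x')$.

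Finally, $X_i<f_i$, while $\sum_it_iX_i(x',s)\to\sum_it_if_i(x')$ as $s\downarrow0$.
Hence $X_i(x',s)\to f_i(x')$ for both $i$, and $f_0-f_1=\ell$ on $\inte D$.
\end{proof}

\section{Proof of the main theorems}\label{S4}

\subsection{Fibre sums and shadow systems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (b), a map of the form \eqref{eq:shear} multiplies $\lambda^{-1/2}$ by $a$. This shows that equality holds in the stated case.

In general, put $a_i=\lambda(K_i)^{-1/2}$ and write $K_i=K[a_if_i,a_ig_i]$, so that $\lambda(K[f_i,g_i])=1$. Set
\[
 t_i=\frac{a_i}{a_0+a_1},\qquad f=\sum_it_if_i,\qquad g=\sum_it_ig_i,\qquad K=K[f,g].
\]
The body $K_0\boxplus K_1$ is $K$ stretched vertically by $a_0+a_1$. So \eqref{eq:main} is equivalent to $\lambda(K)\ge1$.

Let $U$ and $X^\pm$ be given by Lemma~\ref{lem:data} for $K$.
For this same $U$, let $X_i^+$ maximize $G_{f_i}$ and let $X_i^-$ maximize $G_{g_i}$.
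By Lemma~\ref{lem:below}, we may apply Lemma~\ref{lem:split} to $K[f_i,g_i]$ and $X_i^\pm$. It gives
\[
 W(f_i)+W(g_i)\le-\int_U(X_i^++X_i^-)_-\,d\mu,
\]
where $r_-=\max\{-r,0\}$.
Therefore, by Lemma~\ref{lem:data}(i) and Proposition~\ref{prop:convex},
\begin{equation}\label{eq:final}
\begin{split}
 (1-\lambda(K))\int_U(X^++X^-)\,d\mu&=G_f(X^+)+G_g(X^-)\le W(f)+W(g)\\
 &\le\sum_it_i\bigl(W(f_i)+W(g_i)\bigr)\\
 &\le-\sum_it_i\int_U(X_i^++X_i^-)_-\,d\mu\le0.
\end{split}
\end{equation}
This proves $\lambda(K)\ge1$.

If $\lambda(K)=1$, equality holds throughout \eqref{eq:final}.
Thus $X^\pm$ are maximizers, $X_i^++X_i^-\ge0$ on $U$, and the rigidity part of Proposition~\ref{prop:convex} applies on both sides.
We obtain affine functions $\ell^+=f_0-f_1$ and $\ell^-=g_0-g_1$ on $\inte D$ with
\begin{align*}
 0\le X_0^++X_0^-&=X^++X^-+t_1(\ell^++\ell^-),\\
 0\le X_1^++X_1^-&=X^++X^--t_0(\ell^++\ell^-).
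\end{align*}
Letting $s\uparrow m(x')$ and using Lemma~\ref{lem:data}(ii), we find $\ell^++\ell^-=0$.
So $K[f_0,g_0]$ is the image of $K[f_1,g_1]$ under $x_n\mapsto x_n+\ell^+(x')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
We may take $\theta=e_n$.
The bodies of a shadow system have a common projection, and their profiles $f_\tau,g_\tau$ are convex in $\tau$. Hence
\[
 K_{(1-t)\tau_0+t\tau_1}\subset K\bigl[(1-t)f_{\tau_0}+tf_{\tau_1},\,(1-t)g_{\tau_0}+tg_{\tau_1}\bigr].
\]
Part (i) follows from Theorem~\ref{thm:main} and the monotonicity of $\lambda$ under inclusion.

For $K=K[f,g]$, consider $K^t:=K[(1-t)f+tg,(1-t)g+tf]$, $0\le t\le1$.
These bodies have the same volume, $K^1$ is a reflection of $K$, and $K^{1/2}$ is the Steiner symmetral.
By Theorem~\ref{thm:main}, $\lambda(K^t)\ge\lambda(K)$ for $0<t<1$.
Equality holds exactly when $K^1$ is the image of $K$ under \eqref{eq:shear}, necessarily with $a=1$.
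This means that $f-g$ is affine, which proves (ii).

For (iii), we argue as Meyer and Reisner did for the volume product \cite{MR19}.
Since $K^t\to K$ as $t\downarrow0$, a local maximizer must have equality above, in every direction.
So the midpoints of each family of parallel chords lie in a hyperplane, and this property characterizes ellipsoids \cite[Section~10.2]{Schneider}.
\end{proof}

\subsection{Le's conjecture in three dimensions}

We have $\lambda(K)^{-1/2}=J(K)^{-1/2}|K|$, and volume is additive under $\boxplus$. So Theorem~\ref{thm:main} implies
\begin{equation}\label{eq:min}
 J(K_0\boxplus K_1)\ge\min\{J(K_0),J(K_1)\},
\end{equation}
with strict inequality unless $K_0$ and $K_1$ are related by \eqref{eq:shear}.
Decomposing an extremal body along its chords goes back to Campi, Colesanti and Gronchi \cite{CCG}. For polytopes we use the admissible speeds of \cite{CLXX}.

\begin{lemma}\label{lem:move}
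Let $P\subset\R^3$ be a polytope with $V$ vertices, and let $\theta$ be a direction.
Suppose that the facets not parallel to $\theta$ have $n_1,\dots,n_k$ vertices and that
\begin{equation}\label{eq:count}
 V-\sum_{j=1}^k(n_j-3)\ge5.
\end{equation}
Then there are polytopes $P'$ arbitrarily close to $P$ with $J(P')<J(P)$, each of which is the convex hull of points obtained by moving the vertices of $P$ parallel to $\theta$.
\end{lemma}

\begin{proof}
Take $\theta=e_3$ and write $P=K[f,g]$.
Consider the real functions $\alpha$ on the vertex set which agree with an affine function on each non-vertical facet.
They form a vector space of dimension at least the left-hand side of \eqref{eq:count}.
So one of them is not the restriction of an affine function on $\R^3$. Fix such an $\alpha$.

Let $f_j$ be the affine functions whose graphs contain the upper facets.
Let $\beta_j$ be affine on $\R^2$ with $\beta_j(v')=\alpha(v)$ at the vertices $v$ of the $j$th upper facet, and put $f^\tau:=\min_j(f_j+\tau\beta_j)$.
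At a vertex of the $j$th facet, the functions $f_j+\tau\beta_j$ and $f_l+\tau\beta_l$ agree if the vertex also lies on the $l$th facet. Otherwise the first is smaller for small $|\tau|$.
Thus $f^\tau=f_j+\tau\beta_j$ on the projection of the $j$th facet.
Define $g^\tau$ in the same way from the lower facets and $-\alpha$.

Over a vertex of $D$, the chord of $P$ either has positive length or is a single vertex. In the second case $f^\tau+g^\tau=0$ there.
By concavity, $f^\tau+g^\tau\ge0$ on $D$ for small $|\tau|$.
Therefore $P_\tau:=K[f^\tau,g^\tau]$ is the convex hull of the points $v+\tau\alpha(v)e_3$, and the profiles of $P$ are the averages of those of $P_\tau$ and $P_{-\tau}$.

Suppose that $P_{\tau}$ is the image of $P_{-\tau}$ under \eqref{eq:shear} for some small $\tau\ne0$.
Every vertex lies on an upper or a lower facet, so
\[
 v_3+\tau\alpha(v)=a\bigl(v_3-\tau\alpha(v)\bigr)+\ell(v')\qquad\text{for all vertices }v.
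\]
Then $\alpha$ would be affine, contrary to its choice.
The strict form of \eqref{eq:min} gives $\min\{J(P_\tau),J(P_{-\tau})\}<J(P)$.
\end{proof}

By (b), John's theorem and Blaschke's selection theorem, $J$ attains its minimum on every nonempty affine invariant class of convex bodies that is closed under full-dimensional Hausdorff limits.
This applies to polytopes with at most $N$ vertices, and to prismatoids with at most $N$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Suppose that $V\ge5$, and choose $\theta$ parallel to the first two facets.
By Lemma~\ref{lem:move},
\[
 \sum_{j\ge3}(d_j-3)\ge V-4\ge1.
\]
In particular $d_1\ge d_2\ge d_3\ge4$.
Euler's formula gives $\sum_{j\ge1}(d_j-3)=2V-F-4$, and so $V-F\ge d_1+d_2-6\ge2$.

For the last assertion, apply this to a minimizer among polytopes with at most $N$ vertices.
Under the stated hypothesis that minimizer satisfies \eqref{eq:conj}, hence so does every polytope, and by continuity every convex body.
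\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}\textup{(ii)} and \textup{(iii)}]
Every $3$-polytope has $V\le2F-4$, so $V\ge F+2$ forces $F\ge6$ and $V\ge8$.
By Theorem~\ref{thm:reduce}, every minimizer among polytopes with at most seven vertices is a tetrahedron.

Next let $P$ minimize $J$ among prismatoids with at most $N$ vertices.
Suppose that its two planes are horizontal and contain $a\ge b\ge1$ vertices.
Each non-horizontal facet is a triangle, or a trapezoid with one edge in each plane, and there are at most $b$ trapezoids.
Choose a horizontal direction $\theta$ which is parallel to one of the trapezoids, if there is any.
The left-hand side of \eqref{eq:count} is then at least $(a+b)-(b-1)=a+1$.
Moving vertices along $\theta$ preserves the class, so Lemma~\ref{lem:move} gives $a\le3$.
Thus $P$ has at most six vertices. By the previous paragraph and its minimality, $P$ is a tetrahedron.
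This proves (ii) and the equality statement for polytopes. General prismatoids follow by approximation.

For (iii), let $I$ be a segment.
The body $K+I$ is the fibre sum, in the direction of $I$, of $K$ and a cylinder over the projection of $K$.
A cylinder is a prismatoid, so \eqref{eq:min} shows that $K+I$ satisfies \eqref{eq:conj}.
Iteration and continuity give the result for $K+Z$.
\end{proof}

\subsection{Bodies of revolution}

Let $M\subset[0,\infty)\times\R$ be a planar convex body meeting the axis $\{0\}\times\R$. For $k\ge2$, put
\[
 L_k(M):=\{(\xi,\tau)\in[0,\infty)^{k-1}\times\R:\ (\xi_1+\dots+\xi_{k-1},\tau)\in M\}.
\]
For a convex body $L\subset\R^k$, let $\Pi(L)\subset\R^n$ be the convex hull of $L\times\{0\}$ and $e_{k+1},\dots,e_n$.
Both constructions commute with fibre sums in the $\tau$-direction.

\begin{lemma}\label{lem:rev}
For $2\le k\le n$ and every $M$ as above, $\Pi(L_k(M))$ satisfies \eqref{eq:conj}.
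\end{lemma}

\begin{proof}
We use induction on $k$. By continuity, we may assume that $M$ is a polygon.
Write $M=\{(\rho,\tau):0\le\rho\le R,\ -g(\rho)\le\tau\le f(\rho)\}$.
Each of $f,g$ is an affine function plus a nonnegative combination of tent functions vanishing at $0$ and $R$.
The sum of the two affine parts is a nonnegative combination of $\rho$ and $R-\rho$.
So, after a shear in $\tau$, $M$ is a fibre sum of triangles with projection $[0,R]$.
A shear of $M$ induces an affine map of $\Pi(L_k(M))$. By \eqref{eq:min}, we may therefore assume that $M$ is a triangle.

If $k=2$, or if $M$ has a side on the axis, then $\Pi(L_k(M))$ is a simplex.
Otherwise $k\ge3$ and exactly one vertex of $M$ lies on the axis. Let $I$ be the opposite side.
Then $L_k(M)$ is a pyramid over
\[
 \{(\xi,\tau):\ \xi\in[0,\infty)^{k-1},\ (\xi_1+\dots+\xi_{k-1},\tau)\in I\}.
\]
Parametrize $I$ affinely by $r\in[0,1]$, and let $\rho(r)>0$ be its first coordinate.
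In the coordinates $(\xi_1,\dots,\xi_{k-2},r)$, this base is $L_{k-1}(M')$ with $M'=\{(\rho,r):0\le r\le1,\ 0\le\rho\le\rho(r)\}$.
Thus $\Pi(L_k(M))$ is an affine image of $\Pi(L_{k-1}(M'))$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}\textup{(i)}]
Let $\varphi$ be a nonzero, nonnegative, continuous concave function on $[0,1]$.
For a convex body $C\subset\R^{n-1}$ containing the origin, set
\[
 K_C:=\{(\xi,\tau):\ 0\le\tau\le1,\ \xi\in\varphi(\tau)C\}.
\]
Let $S$ be the simplex with vertices $0,e_1,\dots,e_{n-1}$, and let $B$ be the centered ball of the same volume.
Every convex body of revolution is an affine image of $K_B$ for some $\varphi$.

A sequence of iterated Steiner symmetrals of $S$, taken with respect to hyperplanes through the origin, converges to $B$ \cite[Section~10.3]{Schneider}.
Symmetrizing $C$ in this way symmetrizes $K_C$.
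Theorem~\ref{thm:shadow}(ii) and continuity therefore give $J(K_B)\ge J(K_S)$.
Finally, $K_S=L_n(M)$ for $M=\{(\rho,\tau):0\le\tau\le1,\ 0\le\rho\le\varphi(\tau)\}$, and Lemma~\ref{lem:rev} completes the proof.
\end{proof}

\end{document}
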